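\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\pc}{p_{\mathrm c}}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\GG}{\mathbb G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}

\title{Uniqueness and nonuniqueness of optimizers in the upper-tail variational problem for regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

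\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a $d$-regular graph, $d\ge2$, and consider the Chatterjee--Varadhan variational problem for the event $t(H,G(n,p))\ge r^{|E(H)|}$. Lim, Im, Kim, Nam, and Yang proved that its optimizer is unique and bipodal near each point of the Lubetzky--Zhao phase boundary other than the exceptional point $(p_*,r_*)$, in a neighborhood that may depend on $H$. They conjectured that uniqueness fails only on one increasing curve.

We first remove the exception. There is an absolute constant $\lambda_0>0$ such that, if the log-odds of $p$ lie less than $\lambda_0$ below those of $p_*$, then the optimizer is unique and bipodal for every $d$, every $H$, and every $r$. We find the scaling limits of the rate function and the block sizes at $(p_*,r_*)$, which proves the conjectured existence of all limiting block sizes. For large $d$ we prove bipodality for all $H$ and all $r$ in the explicit range $p\ge1-3.7/d$, whereas $p_*=1-(e+o(1))/d$. Finally, we disprove the one-curve conjecture: for every $N$ there is a connected regular graph for which uniqueness fails at $N$ or more values of $r$, for each $p$ in an interval. Bipodality in the whole symmetry-breaking phase remains open.
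\end{abstract}

\section{Introduction}\label{sec:intro}

For graphs $H$ and $G$, let $t(H,G)$ be the probability that a uniformly random map $V(H)\to V(G)$ is a homomorphism. In the Erd\H{o}s--R\'enyi graph $G(n,p)$ this density is typically close to $p^{|E(H)|}$. The upper-tail problem concerns the rare event
\[
 \mathcal E_{H,p,r}=\{t(H,G(n,p))\ge r^{|E(H)|}\},\qquad p<r<1.
\]
One asks how small its probability is, and what the graph looks like when it occurs.

When $p\to0$, the order of the exponent for triangles was found by Chatterjee~\cite{Cha} and by DeMarco and Kahn~\cite{DK}. Chatterjee and Dembo~\cite{CD} reduced the leading constant to a variational problem, which was solved by Lubetzky and Zhao~\cite{LZ2} for cliques and by Bhattacharya, Ganguly, Lubetzky, and Zhao~\cite{BGLZ} in general. The excess copies of $H$ then come from a planted clique or a planted hub, that is, a small set joined to all vertices; see also~\cite{CoD}.

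This paper is about fixed $p$ and $d$-regular $H$. In this setting Lubetzky and Zhao~\cite{LZ} found a curve $p=\pc(r)$ that separates the replica-symmetric phase, where the conditioned graph resembles $G(n,r)$, from the symmetry-breaking phase $p<\pc(r)$, where it does not. They asked whether in the second phase it always resembles a two-block, or \emph{bipodal}, model. The function $\pc$ is largest at the \emph{exceptional point}
\[
 r_*=\frac{d-1}{d},\qquad p_*=\pc(r_*)=\frac{d-1}{d-1+e^{d/(d-1)}}.
\]
The closest earlier work is by Lim, Im, Kim, Nam, and Yang~\cite{LIKNY}. Using a theorem of Kenyon, Radin, Ren, and Sadun~\cite{KRRS}, they proved uniqueness and bipodality near each boundary point other than $(p_*,r_*)$. At that point they treated one curve of approach, along which the two blocks become equal in size. Their Conjecture~7.1 makes four assertions about the symmetry-breaking phase of every regular $H$.
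\begin{enumerate}[label=(C\arabic*)]
\item Every optimizer is bipodal.
\item The optimizer is nonunique exactly on one curve $p=\pi_H(r)$, where $\pi_H$ is analytic and strictly increasing.
\item The block parameters are analytic off this curve and jump across it.
\item Each $\alpha\in(0,1/2]$ is the limiting size of the smaller block along some path of unique optimizers leading to $(p_*,r_*)$.
\end{enumerate}

\begin{theorem}[Informal main results]\leavevmode
\begin{enumerate}[label=(\alph*)]
\item In a strip below $p_*$, whose width in log-odds depends on neither $H$ nor $d$, the optimizer is unique and bipodal for every $r$. The expansions of~\cite{LIKNY} remain valid at $r_*$, and \textup{(C4)} is true.
\item If $d$ is large, then \textup{(C1)} holds for all $r$ and all $p\ge1-3.7/d$.
\item Assertion \textup{(C2)} is false. On a line of constant $p$, uniqueness can fail at arbitrarily many points.
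\end{enumerate}
\end{theorem}

\subsection{Chatterjee--Varadhan variational problem}

A \emph{graphon} is a symmetric measurable map $W:[0,1]^2\to[0,1]$. Put
\begin{gather*}
 J_p(z)=z\log\frac zp+(1-z)\log\frac{1-z}{1-p},\qquad I_p(W)=\iint J_p(W),\qquad e(W)=\iint W,\\
 t(H,W)=\int\prod_{ij\in E(H)}W(x_i,x_j)\prod_{i\in V(H)}dx_i.
\end{gather*}
An \emph{optimizer} at $(p,r)$ is a graphon attaining
\[
 \Phi_H(p,r)=\min\{I_p(W):t(H,W)\ge r^{|E(H)|}\}.
\]
By~\cite{CV}, we have $\binom n2^{-1}\log\mathbb P(\mathcal E_{H,p,r})\to-\Phi_H(p,r)$, and the cut distance from the conditioned graph to the set of optimizers tends to zero in probability. Uniqueness always refers to graphons modulo cut distance zero. A graphon is \emph{bipodal} if, for some partition of $[0,1]$ into at most two measurable blocks, it is a.e.\ constant on each product of blocks.

The function $\pc$ is continuous. The constant $r$ is the unique optimizer if $p\ge\pc(r)$, and it is not an optimizer if $p<\pc(r)$; see~\cite{LZ} and \cite[Theorem~3.1]{LIKNY}. Define
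\[
 \lambda(p,r)=\log\frac{1-p}p-\log\frac{1-\pc(r)}{\pc(r)},\qquad
 \lambda_p=\lambda(p,r_*),\qquad \zeta_r=(r/r_*)^d-1.
\]

\begin{theorem}[{Lim, Im, Kim, Nam, and Yang \cite[Theorems~1.5 and~4.1]{LIKNY}}]\label{thm:old}
Let $H$ be $d$-regular, $d\ge2$. There is a positive analytic function $A_H$ on $(0,1)\setminus\{r_*\}$ with the following property. For each $r_0\ne r_*$, the point $(\pc(r_0),r_0)$ has a neighborhood $U$ in which, for $p<\pc(r)$, the optimizer $W_{p,r}$ is unique, nonconstant, and bipodal, its block parameters are analytic, and
\[
 e(W_{p,r})=r-\frac{\lambda(p,r)}{A_H(r)}+O_{H,U}(\lambda(p,r)^2),\qquad
 \Phi_H(p,r)=J_p(r)-\frac{\lambda(p,r)^2}{2A_H(r)}+O_{H,U}(\lambda(p,r)^3).
\]
\end{theorem}

Our first theorem covers the missing point, uniformly in the graph.

\begin{theorem}\label{thm:strip}
There is an absolute constant $\lambda_0>0$ such that the following holds for every $d\ge2$ and every $d$-regular graph $H$. If $0<p<r<1$ and $\lambda_p<\lambda_0$, then the optimizer is unique. On the part of this region where $p<\pc(r)$, it is nonconstant and bipodal, and its block parameters are analytic in $(p,r)$. There, with absolute implied constants,
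\begin{equation}\label{eq:rate}
 \Phi_H(p,r)=J_p(r)-\frac{3(d-1)^2}{4d^3}\,\lambda(p,r)^2\Bigl(1+O\bigl(\sqrt{\lambda_p}\bigr)\Bigr),
\end{equation}
and the block of larger degree has size
\begin{equation}\label{eq:size}
 \frac12+\frac{\zeta_r}{\sqrt{6\lambda_p+3\zeta_r^2}}+O\bigl(\sqrt{\lambda_p}\bigr).
\end{equation}
The functions $\pc$ and $A_H$ extend analytically across $r_*$, with $A_H(r_*)=2d^3/(3(d-1)^2)$. Theorem~\ref{thm:old} also holds for $r_0=r_*$, and \textup{(C4)} is true.
\end{theorem}

For large degree we have $p_*=1-(e+o(1))/d$, and bipodality can be proved at an explicit distance from $p_*$.

\begin{theorem}\label{thm:large}
There is $d_0$ such that, for every $d\ge d_0$, every $d$-regular graph $H$, and all $1-3.7/d\le p<r<1$, every optimizer is bipodal.
\end{theorem}

Assertion (C2) allows at most one point of nonuniqueness for each $p$. The case $N=2$ of the next theorem therefore refutes it.

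\begin{theorem}\label{thm:many}
For every $N\ge1$ and every sufficiently large $d$, there is $p_0>0$ with the following property. For each $p_1\in(0,p_0)$ there is a connected $d$-regular graph $H$ such that, for every $p\in[p_1,p_0]$, the optimizer is nonunique for at least $N$ values of $r\in(p,2^{1/d}p)$.
\end{theorem}

These points necessarily lie in the symmetry-breaking phase.

\subsection{Proof strategy}

\begin{enumerate}[label=(\roman*),leftmargin=2.2em]
\item \emph{Bipodality.} Almost every row $W(x,\cdot)$ of an optimizer minimizes the same functional, and the minimizers of this functional form a chain. We attach to $W$ a Markov kernel that measures the dependence between two neighbors of a vertex of $H$. When the dependence is weak, the chain is parametrized by points of a line that satisfy three scalar relations, and these relations cannot hold at three distinct points. The dependence is weak both near $p_*$ and in the range of Theorem~\ref{thm:large}.

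\item \emph{Uniqueness.} Block sizes are singular coordinates at $(p_*,r_*)$. We replace them by moments of the degree function of $W^d$. In the new coordinates the critical-point equations are nondegenerate, and a cluster expansion makes the implicit function theorem uniform in $H$.

\item \emph{Nonuniqueness.} The density $t(H,W)$ is the partition function of a spin system on $H$. A second-variation inequality shows that an optimizer never places this system at phase coexistence. For small $p$ the system approximates the hard-core model. We construct expanders on which that model has many first-order transitions, and the optimizer must jump over each of them.
\end{enumerate}

Several ingredients come from earlier work. Replacing a row is a standard variation, used for entropy maximizers by Radin and Sadun~\cite{RS}, and the chain property is the usual lattice argument for submodular functions~\cite{Top}. Splitting a near-constant optimizer into a rank-one part and a remainder goes back to~\cite{LIKNY}. The link between hubs and independent sets, and the adaptive degree threshold in Section~\ref{sec:local}, are from~\cite{BGLZ}; here we need estimates that are uniform in the order of $H$. For phases of the hard-core model on expanders see~\cite{JKP}, and for first-order transitions on other graphs see~\cite{DST}.

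\paragraph{Organization.}
Section~\ref{sec:prelim} collects external results and stationarity conditions. Section~\ref{sec:bip} proves bipodality, including Theorem~\ref{thm:large}. Sections~\ref{sec:unique} and~\ref{sec:many} prove Theorems~\ref{thm:strip} and~\ref{thm:many}. Section~\ref{sec:end} describes what remains open.

\section{Preliminaries}\label{sec:prelim}

Throughout, $H$ is a simple $d$-regular graph with $v$ vertices and $m=dv/2$ edges, and $k=d-1\ge1$. Null sets are ignored, and $\osc f$ is the essential supremum of $f$ minus its essential infimum. Implied constants in Sections~\ref{sec:bip} and~\ref{sec:unique} are absolute.

\subsection{Graphons and spin systems}

The space of graphons is compact in the cut distance, $t(H,\cdot)$ is continuous, and $I_p$ is lower semicontinuous \cite{Lov,CV}. The \emph{Gibbs measure} $\GG_W$ is the probability measure on $[0,1]^{V(H)}$ with density $t(H,W)^{-1}\prod_{ij\in E(H)}W(x_i,x_j)$. We use the following facts.

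\begin{enumerate}[label=(F\arabic*)]
\item \emph{Generalized H\"older inequality}~\cite{Fin}. If the $f_j$ are nonnegative functions on a product of probability spaces, and each variable occurs in at most $d$ of them, then $\int\prod f_j\le\prod\|f_j\|_d$.

\item \emph{Covariance estimate} (\cite{Fol}, \cite[Chapter~8]{Geo}). Suppose that changing one spin $x_j$ changes the conditional law of $x_i$, given all other spins, by at most $C_{ij}$ in total variation. Suppose that $C$ is symmetric with row sums at most $\gamma<1$. Then $\Var(\sum_{i\in S}f(x_i))\le|S|(\osc f)^2/(1-\gamma)$ for every set $S$ of sites.

\item \emph{Cluster expansion}~\cite{KP}. Give each connected subgraph $\Gamma$ of $H$ with at least one edge a complex weight $a_\Gamma$. Let $Z$ be the sum of $\prod a_\Gamma$ over all vertex-disjoint families. If $\sum_{\Gamma\ni i}|a_\Gamma|e^{|V(\Gamma)|}\le1$ for every vertex $i$, then $Z\ne0$, and the branch of $\log Z$ that vanishes at $a=0$ satisfies $|\log Z|\le v$.

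\item \emph{Expanders} \cite{Fri,HLW}. For every $\eps>0$ there is $D$ such that, for all large $n$, some simple $D$-regular graph on $n$ vertices has the following property. If two vertex sets have densities $a$ and $a'$, then the number of ordered adjacent pairs between them differs from $Dnaa'$ by at most $\eps Dn\sqrt{a(1-a)a'(1-a')}$.
\end{enumerate}

For equivalent probability measures we also have
\begin{equation}\label{eq:tv}
 \|\pi'-\pi\|_{\mathrm{TV}}\le\tfrac14\osc\log(d\pi'/d\pi).
\end{equation}
Indeed, along the exponential interpolation from $\pi$ to $\pi'$, the derivative of the measure of a set is the covariance of its indicator with $\log(d\pi'/d\pi)$.

\subsection{Stationarity conditions}

Fix an optimizer $W$ and write $W_x=W(x,\cdot)$. We have $W\ge p$, since otherwise $\max\{W,p\}$ is better, and $t(H,W)=r^m$ by \cite[Lemma~4.2]{LIKNY}.

For $i\in V(H)$, let $Q_i(y_1,\dots,y_d)$ be the density of $H-i$ in $W$ with the neighbors of $i$ pinned at $y_1,\dots,y_d$, averaged over the orderings of these neighbors. Given $\mu\ge0$, set $Q=\frac{d\mu}2\sum_iQ_i$. For measurable $w:[0,1]\to[0,1]$, set
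\[
 G_w(y)=\int Q(y,y_2,\dots,y_d)\prod_{l=2}^dw(y_l)\,dy_l,\qquad
 F(w)=\int J_p(w)-\frac1d\int wG_w.
\]
Let $\cR$ be the set of global minimizers of $F$.

\begin{lemma}[Rows of an optimizer]\label{lem:rows}
There is $\mu>0$ for which the following hold.
\begin{enumerate}[label=(\alph*)]
\item $W_x\in\cR$ for almost every $x$.
\item Every $w\in\cR$ satisfies $J_p'(w)=G_w$. Distinct elements of $\cR$ are strictly ordered almost everywhere.
\item $p^{2k}J_p'(r)\le J_p'(W)\le p^{-2k}J_p'(r)$. In particular, $W$ is bounded away from $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\eps\in(0,p/2)$ so that $S=\{W\le1-2\eps\}$ has positive measure. For a graphon $W'$, put $S'=S\cap\{|W'-W|\le\eps\}$. As $\|W'-W\|_1\to0$ and $\tau\to0$, the $\tau$-derivatives of $I_p$ and of $t(H,\cdot)$ at $W'+\tau\1_{S'}$ tend to constants $a\ge0$ and $a'>0$. Choose $\tau$ to restore the $H$-density $r^m$. With $\mu=a/a'$, optimality gives
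\[
 I_p(W')-I_p(W)\ge\mu\bigl(t(H,W')-t(H,W)\bigr)-o(\|W'-W\|_1).
\]
Now let $W'$ be obtained from $W$ by replacing the rows and columns indexed by a small set $A$ with a fixed function $w$, leaving $A\times A$ unchanged. Maps that send two vertices of $H$ into $A$ have measure $O_H(|A|^2)$, so
\[
 \int_A\bigl(F(w)-F(W_x)\bigr)\,dx\ge-o(|A|).
\]
Hence $F(W_x)\le F(w)$ for almost every $x$. Letting $w$ run through a minimizing sequence proves (a). If $\mu$ were zero, (a) would give $W\equiv p$, which is infeasible.

The gradient of $w\mapsto\frac1d\int wG_w$ is $G_w$. Since $J_p$ is convex, a minimizer $w$ of $F$ also minimizes $w'\mapsto\int(J_p(w')-G_ww')$. Thus $J_p'(w)=G_w$. For positive $w,w'$,
\[
 \prod_l(w\vee w')(y_l)+\prod_l(w\wedge w')(y_l)\ge\prod_lw(y_l)+\prod_lw'(y_l),
\]
and the inequality is strict if $w-w'$ takes both signs among the $y_l$. As $Q>0$, incomparable minimizers would give $F(w\vee w')+F(w\wedge w')<2\min F$. If $w\le w'$ are distinct, then $G_w<G_{w'}$, so $w<w'$. This proves (b).

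The variable $y$ occurs in exactly $k$ factors $W$ in each term of $Q(y,\cdot)$. Therefore
\begin{equation}\label{eq:Qratio}
 \inf(W_y/W_{y'})^k\le\frac{Q(y,\cdot)}{Q(y',\cdot)}\le\sup(W_y/W_{y'})^k.
\end{equation}
It follows that any two values of $J_p'(W(x,y))=G_{W_x}(y)$ have ratio at most $p^{-2k}$. Since $\inf W\le r\le\sup W$, we obtain (c).
\end{proof}

We discard the null set of labels $x$ with $W_x\notin\cR$. Because $W$ is symmetric, it is bipodal whenever $|\cR|\le2$.

For $p\le w\le1$, define a Markov kernel by
\[
 \cM_wf(y)=\frac1{G_w(y)}\int f(y_2)\,Q(y,y_2,\dots,y_d)\prod_{l=2}^dw(y_l)\,dy_l.
\]
It is reversible for the probability measure $\pi_w$ with density proportional to $wG_w$. Put
\[
 \eta=\sup_{p\le w\le1}\sup_{y,y'}\|\cM_w(y,\cdot)-\cM_w(y',\cdot)\|_{\mathrm{TV}},\qquad
 \Delta=\sup_{w,w'\in\cR}\osc\log(w'/w).
\]
Then
\begin{equation}\label{eq:eta}
 |\cM_wf-\pi_w(f)|\le\osc\cM_wf\le\eta\osc f,\qquad \eta\le k\Delta/4,\qquad\Delta\le\log(1/p).
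\end{equation}
The bound on $\eta$ follows from \eqref{eq:tv} and \eqref{eq:Qratio}. The bound on $\Delta$ holds because $\cR$ is a chain of functions with values in $[p,1]$.

\section{Bipodality of optimizers}\label{sec:bip}

In this section $W$ is an optimizer and $0\le\lambda_p\le1$. Thus $k\log(1/p)\le k(1-p)/p\le e^3$.

\subsection{The scalar reduction}

For $u\in\RR$, define $\omega(u)\in(p,1)$ by $J_p'(\omega(u))=e^u$, and put
\[
 \chi=ke^u(1-\omega),\qquad Y=e^u\omega,\qquad\kappa=\omega(1-\chi).
\]
Direct calculation gives
\begin{equation}\label{eq:ode}
 \omega'=\frac{\omega\chi}k,\qquad\chi'=\chi(1-Y),\qquad Y'=Y\Bigl(1+\frac\chi k\Bigr),\qquad
 \chi e^{(\chi-1)/k}=e^{\lambda_p}Ye^{1-Y}.
\end{equation}
The last identity gives $\chi\le e^{\lambda_p}<3$ and $\chi\le e^3Ye^{-Y}$. Hence the first three derivatives of $\omega$, $\chi$, and $\kappa$ are $O(1)$. Let $u_*$ be the point where $Y=1$. Since $(\log Y)'\ge1$ and $(\log\chi)'=1-Y$, there is an absolute constant $c_0>0$ such that
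\begin{equation}\label{eq:peak}
 \chi(u)\le\exp\bigl(\lambda_p-c_0\min\{(u-u_*)^2,1\}\bigr).
\end{equation}
For $w\in\cR$, write $U_w=\log G_w$, so that $w=\omega(U_w)$. We measure the size of $\cR$ by
\[
 \ell=\sup_{w,w'\in\cR}\|U_{w'}-U_w\|_\infty\le k\log(1/p).
\]

\begin{lemma}[Localization]\label{lem:ell}
We have $\ell=O(\sqrt{\lambda_p})$.
\end{lemma}

\begin{proof}
Let $w<w'$ be in $\cR$ and put $a=\|U_{w'}-U_w\|_\infty$. By \eqref{eq:ode},
\begin{equation}\label{eq:f}
 k\log\frac{w'(y)}{w(y)}=\int_{U_w(y)}^{U_{w'}(y)}\chi.
\end{equation}
The map $w\mapsto G_w$ is increasing and homogeneous of degree $k$. Therefore
\[
 a\le k\|\log(w'/w)\|_\infty\le\sup_u\int_u^{u+a}\chi.
\]
At least half of any interval of length $a$ lies at distance at least $a/4$ from $u_*$. So \eqref{eq:peak} yields $2\le e^{\lambda_p}(1+e^{-c_0\min\{a^2/16,1\}})$. Since $a\le e^3$, this gives $a^2=O(\lambda_p)$.
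\end{proof}

We have $U_{W_x}(y)=U_{W_y}(x)$, so $\osc U_{W_x}\le\ell$ for almost every $x$. Fix one such row $w_0$ and write $U_0=U_{w_0}$. All the functions $U_w$ take values in $\cI=[\inf U_0-\ell,\sup U_0+\ell]$, an interval of length at most $3\ell$. The map
\[
 s(w)=\int(U_w-U_0)
\]
is strictly increasing on $\cR$. Let $\Sigma\subseteq[-\ell,\ell]$ be the closure of its image. Let $\vartheta$ be the probability measure with density proportional to $e^{U_0}$, and put
\[
 Z(s)=\int\omega(U_0+s)\,d\vartheta,\qquad q(s)=\int\kappa(U_0+s)\,d\vartheta=Z(s)-kZ'(s).
\]

\begin{lemma}[Scalar relations]\label{lem:scalar}
Suppose that $\eta\le1/12$, and put $\eps=\eta\osc_\cI\chi$. Then $k\Delta\le2\ell\osc_\cI\chi$, and the diameter of $\Sigma$ lies in $[\ell/2,\ell]$. Moreover,
\begin{align}
 q(s)&\ge-O(\eps)&&(s\in\Sigma),\label{eq:R1}\\
 \int_s^{s'}\frac{q(u)}{Z(u)}\,du&=O\bigl(\eps(s'-s)\bigr)&&(s<s'\text{ in }\Sigma),\label{eq:R2}\\
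 \int_s^{s'}e^uq(u)\,du&=O\bigl(\eps(s'-s)\bigr)&&(s<s'\text{ in }\Sigma).\label{eq:R3}
\end{align}
\end{lemma}

\begin{proof}
By continuity it suffices to treat $s=s(w)$ and $s'=s(w')$ with $w<w'$ in $\cR$. Put
\[
 \delta=s'-s,\qquad D=U_{w'}-U_w,\qquad f=k\log(w'/w),\qquad w^\tau=we^{\tau f/k}\quad(0\le\tau\le1).
\]
The symmetry of $Q$ gives
\begin{equation}\label{eq:path}
 \partial_\tau\log G_{w^\tau}=\cM_{w^\tau}f.
\end{equation}
Hence $\osc D\le\eta\osc f$. On the other hand, \eqref{eq:f} and $\sup D\le\delta+\osc D$ give $\osc f\le6\osc D+\delta\osc_\cI\chi$. It follows that
\begin{equation}\label{eq:osc}
 \osc f\le2\delta\osc_\cI\chi,\qquad\osc D\le2\eps\delta\le\delta/2.
\end{equation}
This proves the assertions on $\Delta$ and on the diameter. Applying \eqref{eq:osc} also to the pair $w_0,w$, we obtain
\begin{equation}\label{eq:shift}
 D=\delta(1+O(\eps)),\qquad U^\tau:=U_w+\tau D=U_0+s+\tau\delta+O(\eps).
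\end{equation}
In the same way, \eqref{eq:path} gives $\osc(\log G_{w^\tau}-U_0)=O(\eps)$.

By this last bound and \eqref{eq:eta}, we have $\cM_{w^\tau}f=\vartheta(w^\tau f)/\vartheta(w^\tau)+O(\eps\delta)$. Integrating \eqref{eq:path} gives
\[
 \delta=k\log\frac{\vartheta(w')}{\vartheta(w)}+O(\eps\delta).
\]
We evaluate the logarithm along the path $U^\tau$ and use \eqref{eq:shift}:
\[
 k\log\frac{\vartheta(w')}{\vartheta(w)}
 =\int_0^1\frac{\vartheta\bigl(D\,\omega(U^\tau)\chi(U^\tau)\bigr)}{\vartheta(\omega(U^\tau))}\,d\tau
 =\int_s^{s'}\frac{kZ'}Z+O(\eps\delta).
\]
This proves \eqref{eq:R2}.

On $\cR$ we have $F(w)=\int g(w)$, where $g(z)=J_p(z)-zJ_p'(z)/d$. Also $\frac{d}{du}g(\omega(u))=-e^u\kappa(u)/d$. The equality $F(w)=F(w')$ therefore reads
\[
 \int_0^1\!\!\int D\,e^{U^\tau}\kappa(U^\tau)\,dy\,d\tau=0.
\]
Dividing by $\int e^{U_0}$ and using \eqref{eq:shift} proves \eqref{eq:R3}.

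Finally, let $w\in\cR$ be arbitrary and put $\xi=\chi(U_w)>0$. The second variation of $F$ at $w$ in the direction $w\xi$ is nonnegative:
\[
 \int J_p''(w)w^2\xi^2\ge k\int wG_w\,\xi\,\cM_w\xi.
\]
Since $J_p''(w)w^2=kwG_w/\xi$, this gives $\pi_w(\xi)\ge\pi_w(\xi\cM_w\xi)\ge\pi_w(\xi)(\pi_w(\xi)-\eps)$. Thus $\pi_w(1-\xi)\ge-\eps$. Together with $U_w=U_0+s(w)+O(\eps)$, this proves \eqref{eq:R1}.
\end{proof}

\subsection{Bipodality near the exceptional endpoint}

\begin{proposition}\label{prop:small}
There is an absolute constant $\ell_0>0$ such that, if $0<\ell\le\ell_0$, then $\cR$ consists of exactly two functions $w<w'$, and
\begin{equation}\label{eq:apriori}
 d\log(W/r_*)=O(\ell),\qquad k\log(w'/w)\ge\ell/4,\qquad k\Delta=O(\ell^3).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:f} we have $k\Delta\le3\ell$, so \eqref{eq:eta} shows that Lemma~\ref{lem:scalar} applies. That lemma and \eqref{eq:eta} give
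\begin{equation}\label{eq:boot}
 \eps\le\ell\,(\osc_\cI\chi)^2.
\end{equation}
In particular, $\eps=O(\ell^3)$. Let $s_-$ and $s_+$ be the extreme points of $\Sigma$, and put $h=s_+-s_-\in[\ell/2,\ell]$.

On $[s_-,s_+]$, the function $q$ is within $O(\ell^2)$ of its linear interpolant. By \eqref{eq:R1}, the interpolant is at least $-O(\ell^2)$. By \eqref{eq:R2}, its mean with weight $1/Z\in[1,1/p]$ is $O(\ell^2)$. Hence $q=O(\ell^2)$ and $q'=O(\ell)$ on this interval. Since $\kappa''$ is bounded, it follows that $\kappa'=O(\ell)$ on $\cI$, and then that $\kappa=O(\ell^2)$ on $\cI$. Using \eqref{eq:ode} and $1/\omega=1+\chi/(kY)$, we obtain on $\cI$
\[
 \chi=1+O(\ell^2),\qquad Y=1+O(\ell),\qquad d\log(\omega/r_*)=O(\ell),\qquad\kappa''=1+O(\ell).
\]
Consequently $k\Delta=O(\ell^3)$, and \eqref{eq:boot} improves to $\eps=O(\ell^5)$.

Put $\hat q(\tau)=h^{-2}q(s_-+h\tau)$ for $0\le\tau\le1$. This function is bounded, and $\hat q''=1+O(h)$. With $z=Z'(s_-)/Z(s_-)\ge0$, relations \eqref{eq:R2} and \eqref{eq:R3} for the pair $s_-,s_+$ become
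\[
 \int_0^1(1-zh\tau)\hat q\,d\tau=O(h^2),\qquad\int_0^1(1+h\tau)\hat q\,d\tau=O(h^2).
\]
So $\int\hat q$ and $\int\tau\hat q$ are both $O(h)$, and therefore
\[
 \hat q(\tau)=\tfrac1{12}(6\tau^2-6\tau+1)+O(h).
\]
Suppose that $\Sigma$ contains a third point $s_-+h\tau_0$. We may assume $\tau_0\le1/2$, the other case being symmetric. By \eqref{eq:R2}, the mean of $\hat q$ over $[0,\tau_0]$ is $O(h)$. This mean equals $(1-\tau_0)(1-2\tau_0)/12+O(h)$, so $\tau_0=1/2+O(h)$. Then $\hat q(\tau_0)=-1/24+O(h)$, which contradicts \eqref{eq:R1} if $\ell_0$ is small.

Thus $|\cR|=2$. The remaining bound in \eqref{eq:apriori} follows from \eqref{eq:f} and \eqref{eq:shift}.
\end{proof}

\subsection{Bipodality for large degree}

\begin{lemma}[Weak dependence]\label{lem:weak}
If $d\log(1/p)\le3.8$, then $\eta=O(d^{-1/2})$.
\end{lemma}

\begin{proof}
Under $\GG_W$, the conditional density of $x_i$ is proportional to $e^{\Theta_i}$, where
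\[
 \Theta_i(x)=\sum_{j\sim i}\log W(x,x_j)\in[-3.8,0].
\]
By \eqref{eq:tv}, changing one neighbor changes this law by at most $\Delta/4$. Since $d\Delta/4\le0.95$, (F2) gives
\begin{equation}\label{eq:lln}
 \Var\Bigl(\frac1d\sum_{j\sim i}f(x_j)\Bigr)=O\bigl((\osc f)^2/d\bigr).
\end{equation}
Let $\nu_i$ be the law of $x_i$, and let $\bar\nu_i$ be the average of $\nu_j$ over $j\sim i$. Apply \eqref{eq:lln} to $f=d\log W_x$ for each $x$. We find that $\nu_i$ is within $O(d^{-1/2})$, in total variation, of the law with density proportional to $\exp(d\int\log W_x\,d\bar\nu_i)$. Put $T=\max_{i,i'}\|\nu_i-\nu_{i'}\|_{\mathrm{TV}}$. The difference of two such exponents has oscillation at most $d\Delta T$. Hence $T\le0.95\,T+O(d^{-1/2})$ by \eqref{eq:tv}, and so $T=O(d^{-1/2})$.

Let $(y_1,\dots,y_d)$ be the spins on the neighbors of a uniformly random vertex, in random order. Fix a vertex $i_0$. For $0\le f\le1$, we have shown that
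\begin{equation}\label{eq:lln2}
 \EE\Bigl|\frac1k\sum_{l=2}^df(y_l)-\nu_{i_0}(f)\Bigr|=O(d^{-1/2}).
\end{equation}
The density of $(y_1,\dots,y_d)$ is proportional to $Q(y_1,\dots,y_d)\int\prod_lW(x,y_l)\,dx$. Now fix $y$ and $w$, and consider the law of $(y_2,\dots,y_d)$ with density proportional to $Q(y,y_2,\dots,y_d)\prod_{l\ge2}w(y_l)$. By \eqref{eq:Qratio}, its density with respect to the previous law of $(y_2,\dots,y_d)$ is at most $p^{-4d}=O(1)$. So \eqref{eq:lln2} holds for it as well, which gives $\cM_wf(y)=\nu_{i_0}(f)+O(d^{-1/2})$.
\end{proof}

\begin{lemma}[The limiting scalar function]\label{lem:gumbel}
Let $\varphi(u)=\exp(u-e^u)$, let $\rho$ be a measure on $\RR$ of mass at most $3.7$, and put
\[
 q_\infty(s)=1-\int\varphi(u+s)\,d\rho(u).
\]
If $s_1<s_2$ and $q_\infty(s_1),q_\infty(s_2)\le0$, then $q_\infty<0$ on $(s_1,s_2)$.
\end{lemma}

\begin{proof}
For $y>0$ and $R\ge9$, we have $3ye^{-y}+2Rye^{-Ry}<1.33$. Indeed, $ye^{-y}$ is unimodal with its maximum at $1$. So on the ranges $y\le1/4$, $1/4\le y\le2/5$, and $y\ge2/5$, the left side is at most, respectively,
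\[
 0.75e^{-0.25}+2e^{-1}<1.33,\qquad1.2e^{-0.4}+4.5e^{-2.25}<1.29,\qquad3e^{-1}+7.2e^{-3.6}<1.31.
\]
If $s_2-s_1\ge\log9$, then $3q_\infty(s_1)+2q_\infty(s_2)\ge5-3.7\cdot1.33>0$, contrary to the hypothesis. Therefore $s_2-s_1<\log9<\pi/\sqrt2$.

Next, with $z=e^u-1>-1$, we have $\varphi''+2\varphi=(z^3+1)e^{-z-1}$. This function tends to zero at both ends. Its critical points solve $z^3+1=3z^2$, and they lie in $(-0.533,-0.532)$, $(0.6,0.7)$, and $(2.87,2.88)$. The critical values $3z^2e^{-z-1}$ are less than $0.535$, $0.27$, and $0.516$, respectively. Hence
\[
 q_\infty''+2q_\infty\ge2-3.7\cdot0.535>0.
\]
The function $S(s)=\cos\bigl(\sqrt2\,(s-\frac{s_1+s_2}2)\bigr)$ is positive on $[s_1,s_2]$, and
\[
 \bigl(S^2(q_\infty/S)'\bigr)'=S\,(q_\infty''+2q_\infty)>0.
\]
So $q_\infty/S$ has no interior local maximum, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
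Suppose that there are nonbipodal optimizers in the stated range along a sequence $d\to\infty$. They satisfy $|\cR|\ge3$ and, for large $d$, $0<\lambda_p\le1$. By Proposition~\ref{prop:small}, $\ell>\ell_0$. By Lemma~\ref{lem:weak}, $\eta\to0$, so Lemma~\ref{lem:scalar} applies with $\eps\to0$.

We have $\omega\to1$ uniformly and $\chi=\frac{k(1-p)}p\,\omega\varphi$, where $\limsup k(1-p)/p\le3.7$. Pass to a subsequence along which $k(1-p)/p$ times the law of $U_0$ under $\vartheta$ converges vaguely. Then $Z\to1$ and $q\to q_\infty$ locally uniformly, with $q_\infty$ as in Lemma~\ref{lem:gumbel}. We may also assume that the extreme points of $\Sigma$ converge to limits $s_-<s_+$, and that a third point of $\Sigma$ converges to $s_0\in[s_-,s_+]$.

By \eqref{eq:R2} and \eqref{eq:R3}, $q_\infty$ is orthogonal to $1$ and to $e^s$ on $[s_-,s_+]$. It has at most two zeros by Lemma~\ref{lem:gumbel}, and orthogonality forces at least two sign changes. So there are $s_-<s_1<s_2<s_+$ such that $q_\infty$ is negative on $(s_1,s_2)$ and positive outside $[s_1,s_2]$.

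By \eqref{eq:R2}, the means of $q_\infty$ over $[s_-,s_0]$ and over $[s_0,s_+]$ both vanish, where the mean over a one-point interval is the value there. This forces $s_1<s_0<s_2$. Thus $q_\infty(s_0)<0$, which contradicts \eqref{eq:R1}.
\end{proof}

\section{Optimizers near the singular endpoint}\label{sec:unique}

\subsection{Moment coordinates}

Let $W$ be a bipodal graphon whose two rows are strictly ordered. Put $\bar u=\iint W^d$ and $X(x)=\bar u^{-1}\int W(x,y)^d\,dy-1$. Then $X$ has mean zero and takes two values $x_-<0<x_+$. For a unique real number $b$,
\begin{equation}\label{eq:coords}
 W(x,y)^d=\bar u\,K(X(x),X(y)),\qquad K(z,z')=(1+z)(1+z')+bzz'.
\end{equation}
Put $\sigma=-x_-x_+>0$ and $\gamma=x_-+x_+$, so that $X^2=\gamma X+\sigma$. We regard $X$ as a random variable. Then
\begin{equation}\label{eq:moments}
 \EE X^2=\sigma,\quad\EE X^3=\sigma\gamma,\quad\EE X^4=\sigma(\gamma^2+\sigma),\quad
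 \mathbb P(X=x_+)=\frac12-\frac\gamma{2\sqrt{\gamma^2+4\sigma}}.
\end{equation}
Let $W_K$ be the kernel $K(X(x),X(y))^{1/d}$, and define $\cT(\sigma,\gamma,b)=\frac2v\log t(H,W_K)$. The constraint $t(H,W)=r^m$ becomes
\begin{equation}\label{eq:constraint}
 \bar u=r^de^{-\cT}.
\end{equation}

We call a function \emph{uniformly holomorphic} if it extends holomorphically to a polydisc about the origin and is bounded there, with radius and bound independent of $H$ and $d$. By Cauchy's estimates, this property is preserved by differentiation, and by division by a coordinate that divides the function.

\begin{lemma}[The density constraint]\label{lem:T}
We have $\cT=-\sigma^2b^2\cD$, where $\cD(\sigma,\gamma,b)$ is uniformly holomorphic and $\cD(0)=r_*/2$.
\end{lemma}

\begin{proof}
Fix a small absolute constant $\varrho>0$. Let $|\gamma|\le\varrho/8$, $|\sigma|\le\varrho^2/8$, and $|b|\le1$. For $f$ holomorphic near $\{|z|\le\varrho\}$, the residue theorem gives
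\begin{equation}\label{eq:contour}
 \EE f(X)=\frac1{2\pi i}\oint_{|z|=\varrho}\frac{(z-\gamma)f(z)}{z^2-\gamma z-\sigma}\,dz,\qquad
 \EE[Xf(X)]=\frac\sigma{2\pi i}\oint_{|z|=\varrho}\frac{f(z)}{z^2-\gamma z-\sigma}\,dz.
\end{equation}
The first formula defines $\EE$ for complex parameters, as a complex measure on the circle with total mass $1$ and total variation at most $2$. When both arguments lie on the circle, $|K^{1/d}-1|\le4\varrho/d$.

Write each edge factor in $t(H,W_K)$ as $1+(K^{1/d}-1)$ and expand. This gives a partition function as in (F3), in which a connected subgraph with $j$ edges has weight at most $(16\varrho/d)^j$ in modulus. At most $(2ed)^j$ such subgraphs contain a given vertex. So (F3) applies for small $\varrho$, and $\cT$ is uniformly holomorphic.

As $\sigma\to0$, we have $\EE f(X)=f(0)+\sigma\mathcal Lf+O(\sigma^2)$, where the linear functional $\mathcal L$ annihilates $1$ and $z$. Since $H$ is $d$-regular, the $\sigma$-derivative of $t(H,W_K)$ at $\sigma=0$ is $v\,\mathcal LK(\cdot,0)=v\,\mathcal L(1+z)=0$. Hence $\sigma^2$ divides $\cT$.

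For real parameters with $\sigma>0$, reweight the law of $X$ by $1+X$. Under the new law, $\tilde X=X/(1+X)$ has mean zero and variance $\tilde\sigma=\EE[X^2/(1+X)]$. Take independent copies $\tilde X_i$ under this law. By regularity,
\[
 t(H,W_K)=\EE\prod_{ij\in E(H)}(1+b\tilde X_i\tilde X_j)^{1/d}=1-m\frac{d-1}{2d^2}\,b^2\tilde\sigma^2+O_H(b^3).
\]
Here the products involving two distinct edges have mean zero, because $H$ is simple. So $b^2$ divides $\cT$, and $\cD(\sigma,\gamma,0)=\frac{r_*}2(\tilde\sigma/\sigma)^2$. Finally, $\tilde\sigma/\sigma\to1$ as $(\sigma,\gamma)\to0$.
\end{proof}

Write $\lambda=\lambda_p$ and $\zeta=\zeta_r$, and put
\[
 \phi_\lambda(z)=d\bigl[J_p\bigl(r_*(1+z)^{1/d}\bigr)-J_p(r_*)\bigr]=\phi_0(z)+\lambda k\bigl((1+z)^{1/d}-1\bigr).
\]
With $u=r_*(1+z)^{1/d}$, we have
\[
 \phi_0'(z)=\frac u{1+z}\Bigl(\frac dk+\log\frac{(1+z)^{1/d}}{1-k((1+z)^{1/d}-1)}\Bigr).
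\]
Since $|k((1+z)^{1/d}-1)|\le1/3$ for $|z|\le1/4$, the function $\phi_\lambda(z)$ is uniformly holomorphic in $(z,\lambda)$. Its Taylor expansion is
\begin{equation}\label{eq:phi}
 \phi_\lambda(z)=(1+r_*\lambda)z+r_*^2\Bigl(\frac{z^4}{24}-\frac{\lambda z^2}2\Bigr)+O(|z|^5+|\lambda||z|^3).
\end{equation}
Let $X'$ be an independent copy of $X$. Under \eqref{eq:constraint}, the quantity $d(I_p(W)-J_p(r))$ equals
\[
 \cC(\sigma,\gamma,b,\zeta,\lambda)=\EE\,\phi_\lambda\bigl((1+\zeta)e^{-\cT}K(X,X')-1\bigr)-\phi_\lambda(\zeta).
\]
By \eqref{eq:contour} and Lemma~\ref{lem:T}, $\cC$ is uniformly holomorphic. In power series we give $\gamma,b,\zeta$ weight one and $\sigma,\lambda$ weight two.

\begin{lemma}[The reduced cost]\label{lem:cost}
There are uniformly holomorphic functions $\cA$ and $\cB$ with $\cC=\sigma\cA$ and $\partial_b\cC=\sigma^2\cB$. They satisfy $\cB(0,0,b,0,0)=r_*b+O(b^2)$ and
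\begin{equation}\label{eq:A}
 \cA=r_*^2\Bigl(\frac\sigma3-\lambda+\frac{\zeta^2}2+\frac{\zeta\gamma}3+\frac{\gamma^2}{12}\Bigr)+\text{terms of weight at least three}.
\end{equation}
\end{lemma}

\begin{proof}
At $\sigma=0$ we have $X=0$ and $\cC=0$, which defines $\cA$. Next,
\[
 \partial_b\cC=(1+\zeta)e^{-\cT}\,\EE\Bigl[\phi_\lambda'\bigl((1+\zeta)e^{-\cT}K-1\bigr)\,(XX'-K\partial_b\cT)\Bigr].
\]
Both terms are divisible by $\sigma^2$: the first by the second formula in \eqref{eq:contour}, and the second by Lemma~\ref{lem:T}. This defines $\cB$. At $\sigma=\gamma=\zeta=\lambda=0$,
\[
 \cB=\partial_z\partial_{z'}\phi_0'(K(z,z')-1)\big|_{z=z'=0}+\phi_0'(0)\,\partial_b(b^2\cD)=r_*b+O(b^2),
\]
because $\phi_0'(0)=1$ and $\phi_0''(0)=\phi_0'''(0)=0$.

Since $\partial_b\cA=\sigma\cB$, it suffices to verify \eqref{eq:A} at $b=0$, where $\cT=0$. The linear term of \eqref{eq:phi} contributes nothing, since $\EE K=1$. The moment $\EE X^j$ has weight $j$. So, up to terms of weight at least five, we may replace the argument in the remaining terms by $\zeta+X+X'$. By \eqref{eq:moments},
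\[
 \EE(\zeta+X+X')^2-\zeta^2=2\sigma,\qquad
 \EE(\zeta+X+X')^4-\zeta^4=12\zeta^2\sigma+8\zeta\sigma\gamma+2\sigma\gamma^2+8\sigma^2.
\]
Substitution in \eqref{eq:phi} gives \eqref{eq:A}.
\end{proof}

\subsection{Proof of the singular-endpoint theorem}

\begin{proof}[Proof of Theorem~\ref{thm:strip}]
For $\sigma\ne0$, the critical points of $\cC$ in $(\sigma,\gamma,b)$ are the solutions of
\begin{equation}\label{eq:system}
 \partial_\sigma(\sigma\cA)=0,\qquad\partial_\gamma\cA=0,\qquad\cB=0.
\end{equation}
By Lemma~\ref{lem:cost}, the origin is a solution. The Jacobian in $(\sigma,\gamma,b)$ there is lower triangular, with diagonal $(2r_*^2/3,\ r_*^2/6,\ r_*)$. The system is uniformly holomorphic and $r_*\ge1/2$, so the implicit function theorem applies with absolute constants. Thus, for $(\zeta,\lambda)$ in a fixed polydisc, \eqref{eq:system} has exactly one solution in a fixed neighborhood of the origin, and this solution is uniformly holomorphic in $(\zeta,\lambda)$. By \eqref{eq:A}, it satisfies
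\begin{equation}\label{eq:solution}
 \gamma=-2\zeta+O(\zeta^2+|\lambda|),\qquad
 \sigma=\tfrac32\lambda-\tfrac14\zeta^2+O\bigl((\zeta^2+|\lambda|)^{3/2}\bigr).
\end{equation}

\emph{Uniqueness.} The case $p\ge\pc(r)$ is known. Let $p<\pc(r)$ and $\lambda<\lambda_0$, and let $W$ be an optimizer. It is nonconstant, so $\ell>0$. If $\lambda_0$ is small, Lemma~\ref{lem:ell} and Proposition~\ref{prop:small} show that $W$ is bipodal with strictly ordered rows, and that \eqref{eq:apriori} holds.

The first two bounds in \eqref{eq:apriori} show that $\zeta$, $x_-$, and $x_+$ are $O(\ell)$, and that $x_+-x_-$ is at least a constant multiple of $\ell$. The $2\times2$ matrix of values of $W^d/\bar u$ has determinant $b(x_+-x_-)^2$. This determinant is also $O(d\Delta)=O(\ell^3)$, so $b=O(\ell)$. Hence $\sigma,\gamma,b,\zeta$ are all $O(\sqrt\lambda)$.

Every nearby real triple $(\sigma,\gamma,b)$ defines a feasible graphon through \eqref{eq:coords} and \eqref{eq:constraint}. So the triple of $W$ is a critical point of $\cC$ with $\sigma>0$. For small $\lambda_0$ it must be the solution constructed above. This proves uniqueness. The block parameters are analytic because $\gamma^2+4\sigma>0$, and \eqref{eq:size} follows from \eqref{eq:moments} and \eqref{eq:solution}.

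\emph{Expansions.} The first equation in \eqref{eq:system} gives
\begin{equation}\label{eq:value}
 d\bigl(\Phi_H(p,r)-J_p(r)\bigr)=-\sigma^2\partial_\sigma\cA,\qquad
 \partial_\sigma\cA=\tfrac13r_*^2+O(|\zeta|+|\lambda|).
\end{equation}
By \eqref{eq:solution}, the zero set of $\sigma(\zeta,\lambda)$ near the origin is an analytic graph $\lambda=\lambda_{\mathrm c}(\zeta)=\zeta^2/6+O(|\zeta|^3)$, and
\[
 \sigma=(\lambda-\lambda_{\mathrm c}(\zeta))\bigl(\tfrac32+O(|\zeta|+|\lambda|)\bigr).
\]
The function $\Phi_H$ is continuous in $p$, so the left side of \eqref{eq:value} tends to zero as $p\uparrow\pc(r)$. Thus $\sigma=0$ on the phase boundary, which means that $\lambda_{\pc(r)}=\lambda_{\mathrm c}(\zeta_r)$. In particular, $\pc$ is analytic at $r_*$, and $\lambda-\lambda_{\mathrm c}(\zeta)=\lambda(p,r)$. Now \eqref{eq:value} reads
\[
 \Phi_H(p,r)=J_p(r)-\frac{3r_*^2}{4d}\,\lambda(p,r)^2\,\mathcal G(\zeta,\lambda),
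\]
where $\mathcal G$ is uniformly holomorphic and $\mathcal G(0,0)=1$. This proves \eqref{eq:rate}.

We have $\partial_\lambda\cC=d(e(W)-r)$, and the optimizer is a critical point. Hence $e(W)-r$ is the $\lambda$-derivative of $\Phi_H(p,r)-J_p(r)$ at fixed $r$. Both expansions of Theorem~\ref{thm:old} follow near $(p_*,r_*)$, with
\[
 A_H(r)=\frac{2d}{3r_*^2\,\mathcal G(\zeta_r,\lambda_{\mathrm c}(\zeta_r))}.
\]

\emph{Limiting block sizes.} Fix $\theta\in[0,1)$. The path $\zeta_r=\theta\sqrt{6\lambda_p}$ lies in the symmetry-breaking phase for small $\lambda_p>0$. By \eqref{eq:size}, the size of the smaller block tends to $\frac12-\theta/\sqrt{1+3\theta^2}$ along it. These limits fill $(0,1/2]$, which proves (C4).
\end{proof}

\section{Nonunique optimizers}\label{sec:many}

\subsection{Optimizers avoid phase coexistence}

For an optimizer $W$, consider the following random variable under $\GG_W$:
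\[
 \Xi=\sum_{ij\in E(H)}\psi(x_i,x_j),\qquad\psi=\frac{\log(W/p)}{\log(1/p)}\in[0,1].
\]

\begin{lemma}[Variance bound]\label{lem:var}
We have $\Var\Xi\le C(d,p,r)\,m$, where $C$ is continuous in $(p,r)$ and does not depend on $H$.
\end{lemma}

\begin{proof}
Put $W^\tau=We^{\tau\psi}(\EE e^{\tau\Xi})^{-1/m}$. Then $t(H,W^\tau)=t(H,W)$, and $W^\tau$ is a graphon for small $|\tau|$ by Lemma~\ref{lem:rows}(c). So the second derivative of $I_p(W^\tau)$ at zero is nonnegative:
\[
 \iint\Bigl(\frac W{1-W}+WJ_p'(W)\Bigr)\Bigl(\psi-\frac{\EE\Xi}m\Bigr)^2-\frac{\Var\Xi}m\iint WJ_p'(W)\ge0.
\]
Lemma~\ref{lem:rows}(c) bounds the first integral from above and the second away from zero, in terms of $d,p,r$ only.
\end{proof}

\subsection{Construction of the graphs}

Fix $N$. Put $M=N+1$ and $L=M(M+1)$. For a large integer $R\ge2$ and $1\le i\le M$, define
\[
 j_i=R^{2i},\qquad\theta_i=R^{-2i-1},\qquad f_i(\theta)=\frac i{Lj_i}\log(1+j_i\theta),\qquad\alpha_i(\theta)=\theta f_i'(\theta),
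\]
and let $f=\max_if_i$. As $R\to\infty$, the ratio $Lf_{i'}(\theta_i)/\theta_i$ tends to $i'$ if $i'\le i$, and to $0$ otherwise. Fix $R$ so large that, for each $i$, the maximum defining $f(\theta_i)$ is attained only by $f_i$.

The ratio $\alpha_i/f_i$ equals $z/((1+z)\log(1+z))$ with $z=j_i\theta$, and this is strictly decreasing in $z$. So two of the $f_i$ have different slopes wherever they meet. Hence $f$ has a corner $\theta^\circ$ in each of the $N$ intervals $(\theta_{i+1},\theta_i)$.

For each of these $N$ corners, choose $\alpha^\circ$ strictly between the two one-sided values of $\theta f'(\theta)$ at $\theta^\circ$, and different from every $\alpha_i(\theta^\circ)$. Then choose $\theta^-<\theta^\circ<\theta^+$ in the same interval, and $\delta>0$, with the following properties.
\begin{itemize}
\item $|\alpha_i(\theta)-\alpha^\circ|\ge3\delta$ for all $i$ and all $\theta\in[\theta^-,\theta^+]$.
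\item Every index maximizing $f_i(\theta^-)$ has $\alpha_i(\theta^-)<\alpha^\circ$, and every index maximizing $f_i(\theta^+)$ has $\alpha_i(\theta^+)>\alpha^\circ$.
\end{itemize}
From now on, $\theta$ lies in one of these $N$ disjoint intervals $[\theta^-,\theta^+]$. In particular, $\theta_M\le\theta\le1/8$. Define the set of \emph{forbidden densities} by
\[
 \mathcal F_\theta=\begin{cases}
 [\alpha^\circ-2\delta,\infty),&\theta=\theta^-,\\
 [\alpha^\circ-2\delta,\alpha^\circ+2\delta],&\theta^-<\theta<\theta^+,\\
 (-\infty,\alpha^\circ+2\delta],&\theta=\theta^+.
 \end{cases}
\]

Let $\eps\in(0,1/2)$ be small, to be fixed in Lemma~\ref{lem:graph}. Let $D$ be as in (F4), and let $d\ge DL+j_M$. For a large multiple $n$ of $j_M$, take an $n$-vertex graph $\Gamma$ as in (F4). A \emph{layer} is a copy of $V(\Gamma)$. The graph $H$ has $2M$ \emph{parts} $P_1,P_1',\dots,P_M,P_M'$, where $P_i$ and $P_i'$ each consist of $i$ layers. Thus $v=Ln$. The edges of $H$ are as follows.
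\begin{enumerate}[label=(\arabic*)]
\item Each layer of $P_i$ and $P_i'$ is partitioned into cliques of order $j_i$.
\item Two vertices in different parts are adjacent if they are copies of adjacent vertices of $\Gamma$.
\item The vertices of $P_i\cup P_i'$ now have degree $D(L-i)+j_i-1\le d$. The nonedges between $P_i$ and $P_i'$ form a regular bipartite graph of degree $i(n-D)$, which decomposes into perfect matchings. We add as many of these as are needed to raise the degree to $d$.
\end{enumerate}
Each part induces a disjoint union of cliques. So the sum of $\theta^{|S|}$ over the independent subsets $S$ of $P_i$, or of $P_i'$, equals $e^{vf_i(\theta)}$. Write $e_H(S)$ for the number of edges inside $S$.

\begin{lemma}\label{lem:graph}
One can choose $\eps,\beta>0$, depending only on $N$, so that the following hold for large $n$.
\begin{enumerate}[label=(\alph*)]
\item $H$ is connected. If at most $\tau v$ edges leave $T\subseteq V(H)$, then $\min\{|T|,v-|T|\}=O_N(\tau v)$.
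\item The sum of $\theta^{|S|}$ over all $S\subseteq V(H)$ with $e_H(S)\le\eps v$ and $|S|/v\in\mathcal F_\theta$ is at most $e^{v(f(\theta)-2\beta)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $T$ has densities $a$ and $a'$ in two layers from different parts. By (F4) and the inequality of arithmetic and geometric means, at least $(1-\eps)Dn[a(1-a')+a'(1-a)]$ edges between these layers leave $T$. So $a$ and $a'$ are both $O_N(\tau)$ or both $1-O_N(\tau)$. This gives (a), and the case $\tau=0$ gives connectedness.

Give the independent subsets of $P_i$ probabilities proportional to $\theta^{|S|}$. Then $|S|$ is binomial, with at most $v$ trials and mean $v\alpha_i(\theta)$. By Hoeffding's inequality, it deviates from its mean by $\delta v/2$ or more with probability at most $2e^{-\delta^2v/2}$. By our choices, either $\alpha_i(\theta)$ is at distance at least $\delta$ from $\mathcal F_\theta$, or $\theta=\theta^\pm$ and $f_i(\theta)<f(\theta)$. Hence there is $\beta=\beta(N)>0$ with the following property: the independent sets that lie in a single part and have $|S|/v$ within $\delta/2$ of $\mathcal F_\theta$ have total weight at most $4Me^{v(f(\theta)-3\beta)}$.

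Now let $S$ be as in (b). Deleting at most $\eps v$ vertices makes $S$ independent. By (F4), all layers that contain more than $\eps n$ of the remaining vertices belong to one part. So deleting at most $2\eps v$ vertices in total leaves an independent subset of one part. If $2\eps\le\delta/2$, the sum in (b) is therefore at most
\[
 4Me^{v(f(\theta)-3\beta)}\sum_{j\le2\eps v}\binom vj.
\]
This proves (b) for small $\eps$ and large $n$.
\end{proof}

\subsection{Reduction to the hard-core model}\label{sec:local}

Fix $d$ as above; note that $d\ge3$. We parametrize the target density by
\[
 r(\theta)=p\,e^{2f(\theta)/d},\qquad\text{so that}\qquad r(\theta)^m=p^me^{vf(\theta)}.
\]
This function is strictly increasing. Since $0<f(\theta)\le\theta/2$, it takes values in $(p,2^{1/d}p)$.

\begin{lemma}\label{lem:hardcore}
There is $p_0=p_0(N,d)>0$ such that the following holds for $p\le p_0$ and $n\ge n_0(N,d)$. If $W$ is an optimizer at $(p,r(\theta))$, then with $\GG_W$-probability at least $3/4$, the number $\Xi/(dv)$ lies within $\delta$ of a point outside $\mathcal F_\theta$.
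\end{lemma}

\begin{proof}
Put $\Lambda=\log(1/p)$. In this proof $o(1)$ tends to zero as $p\to0$, uniformly in $n$, $\theta$, and $W$, and $o(v)$ means $o(1)\cdot v$.

\emph{The cost.} Consider the graphon that equals $1$ when at least one argument lies in a set of measure $a$, and equals $p$ otherwise. If $a/(1-a)=\theta'p^d$, then its $H$-density is at least
\[
 (1-a)^vp^m\sum_{S\text{ independent}}\theta'^{\,|S|}\ge(1-a)^vp^me^{vf(\theta')}.
\]
So it is feasible for some $\theta'=\theta+o(1)$. Therefore
\begin{equation}\label{eq:hubcost}
 I_p(W)\le(2+o(1))\,\theta p^d\Lambda.
\end{equation}

\emph{Four classes of pairs.} Let $\Omega=\{W\ge1/\Lambda\}$. We use the bound $J_p(z)\ge z\log(z/p)-z+p$. For $z\ge1/\Lambda$ it gives $J_p(z)\ge(1-o(1))z\Lambda$, so
\begin{equation}\label{eq:Omega}
 \iint_\Omega W\le(2+o(1))\,\theta p^d,\qquad|\Omega|\le p^d\Lambda.
\end{equation}
For $(1+\Lambda^{-1/4})p\le z<1/\Lambda$ it gives $J_p(z)\ge\frac12z(1-p/z)^2\ge z\Lambda^{-1/2}/8$. By \eqref{eq:hubcost}, the integral of $W^d$ over this range of values is at most $8\Lambda^{5/2-d}p^d=o(p^d)$.

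Let $\deg(x)$ be the measure of $\{y:(x,y)\in\Omega\}$. By \eqref{eq:Omega} and the pigeonhole principle, there is a threshold $\tau=\Lambda^{-2j}$, with $1\le j\le\sqrt\Lambda$, such that the integral of $W$ over
\[
 \{(x,y)\in\Omega:\tau\Lambda^{-2}\le\deg(x)<\tau\}
\]
is $o(p^d)$. Put $A=\{\deg<\tau\Lambda^{-2}\}$ and $B=\{\deg\ge\tau\}$. Then $|B|\le p^d\Lambda/\tau=p^{d-o(1)}$. Call a pair $(x,y)$
\begin{itemize}
\item \emph{plain} if $x,y\notin B$ and $W(x,y)<(1+\Lambda^{-1/4})p$;
\item a \emph{hub pair} if it lies in $\Omega$ and exactly one of $x,y$ is in $B$;
\item a \emph{clique pair} if it lies in $\Omega\cap A^2$;
\item \emph{negligible} otherwise.
\end{itemize}
A negligible pair is of one of four kinds: its value lies in the intermediate range; its value is below that range and it has an endpoint in $B$; it lies in $B^2$; or it lies in $\Omega$ and has an endpoint outside $A\cup B$. Each kind contributes $o(p^d)$ to $\iint W^d$. Restrict $W/p$ to each of the four classes, specifying for hub pairs which endpoint lies in $B$. The $L^d$ norms of the restrictions are at most, in the order above,
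\begin{equation}\label{eq:norms}
 1+o(1),\qquad(1+o(1))\,\theta^{1/d},\qquad(1+o(1))(2\theta)^{1/d},\qquad o(1).
\end{equation}

\emph{Patterns.} The \emph{pattern} of a configuration $(x_i)_{i\in V(H)}$ consists of the set $S=\{i:x_i\in B\}$ and the class of each edge. There are at most $2^v4^m$ patterns. The \emph{weight} of a pattern is the integral of $\prod_{ij\in E(H)}(W(x_i,x_j)/p)$ over its configurations. The weights sum to $e^{vf(\theta)}\ge1$. By (F1), each weight is at most the product over the edges of the bounds \eqref{eq:norms}.

Call a vertex $i$ \emph{mixed} if it has a clique edge $ij$ and a plain or hub edge $ij'$. We claim that mixed vertices are costly. Since $x_i\in A$, the factor $W(x_i,x_{j'})/p$ is at most $2$ if $ij'$ is plain, and at most $\1_B(x_{j'})/p$ if it is a hub edge. In both cases it is bounded by a function of $x_{j'}$ alone, with $L^d$ norm at most $2(\Lambda/\tau)^{1/d}$.

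Now integrate over $x_i$. Apply H\"older's inequality to $d$ functions: the other $d-1$ edge factors at $i$, and the indicator that $(x_i,x_j)$ is a clique pair. As a function of $x_i$, this indicator has $L^d$ norm at most $(\tau\Lambda^{-2})^{1/d}$. Each of the other edge factors becomes a function of one neighbor, with the same $L^d$ norm as before. We can do this simultaneously at an independent set of mixed vertices, and then apply (F1) to the remaining variables. For each chosen vertex, the bound for the edge $ij'$ is replaced by $2\Lambda^{-1/d}=o(1)$.

Any set of $u$ vertices contains an independent set of size at least $u/(d+1)$. So a pattern with $u$ negligible edges, or with $u$ mixed vertices, has weight at most $e^{o(v)}(o(1))^{u/(d+1)}$. Comparing with the number of patterns, we see that all patterns outside a family of total weight at most $e^{-v}$ have $o(v)$ negligible edges and $o(v)$ mixed vertices.

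\emph{The remaining patterns.} Let $T$ be the set of vertices incident to a clique edge. It is disjoint from $S$. An edge leaving $T$ is negligible or is incident to a mixed vertex. By Lemma~\ref{lem:graph}(a), either $|T|=v-o(v)$ or $|T|=o(v)$.

In the first case, all but $o(v)$ edges are clique edges. There are $e^{o(v)}$ such patterns, and their total weight is at most $e^{o(v)}(2\theta)^{v/2}\le e^{-v/2}$.

In the second case, all but $o(v)$ edges are plain or hub edges. Hence $e_H(S)=o(v)$, and there are $d|S|+o(v)$ hub edges. For each $S$ there are $e^{o(v)}$ such patterns, and their total weight is at most $e^{o(v)}\theta^{|S|}$. By Lemma~\ref{lem:graph}(b), those with $|S|/v\in\mathcal F_\theta$ have probability at most $e^{-\beta v}$ if $p$ is small. Finally, $\psi=o(1)$ on plain pairs and $\psi=1-o(1)$ on hub pairs. So $\Xi/(dv)=|S|/v+o(1)$ in this case.

The conclusion of the lemma thus fails with probability at most $e^{-v}+e^{-v/2}+e^{-\beta v}$.
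\end{proof}

\subsection{Proof of the nonuniqueness theorem}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Take $d$ and $p_0$ as above, and fix $p_1\in(0,p_0)$. For an optimizer $W$, put $a(W)=\EE\Xi/(dv)$. By Lemma~\ref{lem:var} and Chebyshev's inequality, we can choose $n$ so large that
\[
 \GG_W\bigl(|\Xi/(dv)-a(W)|<\delta\bigr)\ge1/2
\]
for every $p\in[p_1,p_0]$, every $\theta$, and every optimizer at $(p,r(\theta))$. This fixes $H$. The displayed event meets the event of Lemma~\ref{lem:hardcore}, so $a(W)$ is within $2\delta$ of a point outside $\mathcal F_\theta$. Therefore
\begin{equation}\label{eq:gap}
 a(W)\ne\alpha^\circ\ \text{ on }[\theta^-,\theta^+],\qquad
 a(W)<\alpha^\circ\ \text{ at }\theta^-,\qquad a(W)>\alpha^\circ\ \text{ at }\theta^+.
\end{equation}

Fix $p$. Let $W_j$ be optimizers at target densities $r_j\to r$. After relabeling and passing to a subsequence, $W_j$ converges in cut norm to a graphon $W$ that is feasible at $r$. An optimizer at $r$ is bounded away from $1$, so multiplying it by $r_j/r$ gives a feasible graphon at $r_j$ for large $j$. Hence $\limsup I_p(W_j)\le\Phi_H(p,r)$. By lower semicontinuity, $W$ is an optimizer and $I_p(W_j)\to I_p(W)$. Since $J_p''\ge4$,
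\[
 I_p(W_j)-I_p(W)\ge\iint J_p'(W)(W_j-W)+2\|W_j-W\|_2^2.
\]
The integral tends to zero, because $J_p'(W)$ is bounded and cut-norm convergence of graphons implies weak convergence. So $W_j\to W$ in $L^2$, and $a(W_j)\to a(W)$. The same argument shows that optimizers at cut distance zero have the same value of $a$.

Consider the set of $\theta\in[\theta^-,\theta^+]$ that admit an optimizer with $a\le\alpha^\circ$, and the set of those that admit one with $a\ge\alpha^\circ$. By the preceding paragraph, both sets are closed. By \eqref{eq:gap}, both are nonempty. They cover the interval, so they have a common point. By \eqref{eq:gap}, at this point one optimizer has $a<\alpha^\circ$ and another has $a>\alpha^\circ$. The $N$ disjoint intervals give $N$ distinct values of $r$.
\end{proof}

\section{Concluding remarks}\label{sec:end}

Theorems~\ref{thm:old} and~\ref{thm:strip} together give uniqueness and bipodality in an open set containing the entire Lubetzky--Zhao boundary. Of the four assertions conjectured in~\cite{LIKNY}, (C4) is true and (C2) is false. By \eqref{eq:gap}, no continuous choice of optimizer exists across any of the $N$ intervals in Section~\ref{sec:many}, so (C3) cannot hold with a single increasing curve either.

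We have not settled (C1), which is the original question of Lubetzky and Zhao, even for triangles. Theorem~\ref{thm:many} is consistent with it, since nothing in the proof prevents both competing optimizers from being bipodal. The method of Section~\ref{sec:bip} has two limitations further from $p_*$. The bound on $\eta$ requires weak dependence, and the conclusion of Lemma~\ref{lem:gumbel} fails for measures of large mass. Finally, our counterexamples have large degree and very many vertices, so (C2) may still hold for cliques and cycles.

\end{document}
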